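\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\CC{{\mathcal C}}
\def\OO{{\mathcal O}}
\def\PP{{\mathcal P}}
\def\LL{{\mathcal L}}
\def\FF{{\mathcal F}}
\def\UU{{\mathcal U}}
\def\a{{\mathfrak a}}
\def\b{{\mathfrak b}}
\def\rr{{\mathfrak r}}
\def\RR{{\mathfrak R}}
\def\bP{{\mathbf P}}
\def\bQ{{\mathbf Q}}
\def\bZ{{\mathbf Z}}
\def\Gm{{\mathbb G}_m}
\def\Car{{\mathsf C}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\fchar}{char}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Division by $N$ on arbitrary curves and jacobians}
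\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We work over an algebraically closed field $K$ of arbitrary characteristic. Let $\CC$ be a smooth irreducible projective $K$-curve of genus $g\ge 1$, with jacobian $J$. We choose any point of $\CC(K)$ and call it $\infty$. The class of a degree zero divisor $E$ is denoted by $\cl(E)$, and $\CC$ is embedded in $J$ by $P\mapsto\cl(P-\infty)$.

Given $\a\in J(K)$, let $m$ be the least integer such that $\a=\cl(D-m\infty)$ for an effective divisor $D$ of degree $m$. Then $m\le g$, and $D$ is unique and does not contain $\infty$. We call $D-m\infty$ the {\sl reduced} divisor of $\a$. On an odd degree hyperelliptic curve, this is the divisor encoded by the Mumford representation of $\a$.

Suppose for a moment that $\fchar(K)\ne2$ and that $\CC$ is the curve $y^2=\prod_{i=1}^{2g+1}(x-\alpha_i)$, with hyperelliptic involution $\iota$. Yu.\,G. Zarhin \cite[Th. 3.2]{Z1} (see also \cite{Z2}) proved that the halves in $J(K)$ of a point $P=(a,b)$ of $\CC$ correspond to the collections of square roots $\sqrt{a-\alpha_i}$ with product $-b$. He expressed in these roots the function with divisor $2D+\iota P-(2g+1)\infty$, where $D-g\infty$ is the reduced divisor of the half, and thereby obtained its Mumford representation.

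Our purpose is to remove the restrictions on the curve, on the point, on the integer by which one divides, and on the characteristic. For every $\CC$, every $\b=\cl(B)\in J(K)$ and every $N\ge2$ we give a closed formula for the reduced divisors of {\sl all} solutions of $N\a=\b$ (Theorem \ref{main}).

When $\fchar(K)\nmid N$, the formula reads as follows. Represent each $T\in J[N]$ by a divisor $D_T-n\infty$, and let $f_T$ be the normalized function with divisor $N(D_T-n\infty)$. Choose $N$th roots of the $2g$ numbers $f_{T_i}(B)$, where the $T_i$ form a basis of $J[N]$. They determine roots $\rr_T=\sqrt[N]{f_T(B)}$ for all $T$. Put
$$H_{\rr}(\bP,\bQ)=\sum_{T\in J[N]}\rr_T\,
\frac{\Delta_0(D_T,\bP)^{N-1}\,\Delta_B(D_T,\bP)\,\Delta_\omega(D_T,\bQ)^N}{\ell_T\,f_T(\bP)\,f_T(\bQ)}.$$
Here $\bP$ and $\bQ$ are tuples of variable points of $\CC$, the $\Delta$'s are Vandermonde-type determinants, and $\ell_T$ is the product of the leading coefficients of $f_T$ at its zeros. The leading coefficient of $H_\rr$ at $\infty$, taken in all variables but the first, is a function with divisor $N(D-m\infty)-B$, where $D-m\infty$ is reduced. Each of the $N^{2g}$ solutions is obtained exactly once, and there are no exceptional points $\b$.

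When $\fchar(K)$ divides $N$, the same formula holds with the sum replaced by the invariant integral on the group scheme $J[N]$. The method also inverts an arbitrary isogeny of abelian varieties: in a suitable projective embedding, the coordinates of the preimages of a point are {\sl linear} in the radicals (Theorem \ref{isog}). Finally, we give the direct counterpart of Zarhin's formulas for Mumford representations in characteristic $2$, for all genera and all $2$-ranks (Theorem \ref{two}).

Let us compare this with earlier work. M. Stoll \cite[Sect. 5]{Stoll} gave an algorithm for halving any point of an odd degree hyperelliptic jacobian when $\fchar(K)\ne2$. V. Arul \cite{Arul} extended Zarhin's formulas to the division by $1-\zeta$ of points of a superelliptic curve. For division by a prime on elliptic curves see \cite{MPT}, and for halving in characteristic $2$ in genus $2$ and $3$ see \cite{BT2,BT3}. That division by $N$ is solvable by radicals once $J[N]$ is known is classical \cite{CG}. The existence of a bijection between solutions and systems of radicals is a form of Cartier duality; D. Robert \cite{R1,R2} discusses it and applies it to the computation of preimages under isogenies. Our contribution is the formula that passes from the radicals to the solution. Over $\mathbb C$, our Key Lemma applied to products of theta functions gives theta relations of the kind found by Riemann, Prym and Krazer (see \cite{Krazer}). Its proof uses the cohomology of the Poincar\'e bundle and classes supported on torsion subschemes, which appear for a different purpose in \cite{KS}.

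Here is the plan. Section \ref{divisors} introduces the determinants and the radicals. Section \ref{poincare} contains the Key Lemma, and Section \ref{division} the main theorem. In Section \ref{charp} we treat division by $p$ in characteristic $p$ by means of Artin--Schreier roots. Section \ref{abelian} deals with isogenies.

\section{Divisors on curves}\label{divisors}

Fix a local parameter $t$ at $\infty$ and a nonzero rational differential $\omega$ on $\CC$. A rational function is {\sl monic} if the first nonzero coefficient of its expansion in $t$ is $1$. If $E=\sum m_PP$ is a divisor and $\varphi$ is a unit at all points of $\supp(E)\setminus\{\infty\}$, we put
$$\varphi(E)=\prod_{P\ne\infty}\varphi(P)^{m_P}.$$
A tuple of points $\bP=(P_1,\dots,P_k)$ also stands for the divisor $\sum P_i$. By Weil reciprocity \cite[Ch. III]{SerreAG}, if $\varphi,\psi$ are monic, their divisors have no common point except $\infty$, and $\ord_\infty(\varphi)\ord_\infty(\psi)$ is even, then
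\begin{equation}\label{weil}
\varphi(\dv\psi)=\psi(\dv\varphi).
\end{equation}

For a divisor $E$, with Riemann--Roch space $L(E)$, choose a basis $\varphi^E_1,\varphi^E_2,\dots$ of $\bigcup_m L(E+m\infty)$ that consists of monic functions with strictly increasing $-\ord_\infty$. Put
$$\Delta_E(P_1,\dots,P_k)=\det\left(\varphi^E_i(P_j)\right)_{1\le i,j\le k},\qquad E^{[k]}=E+(k+g-1-\deg E)\infty.$$
For $k\ge g$ the first $k$ functions form a basis of $L(E^{[k]})$, by Riemann--Roch. We abbreviate $\Delta_{\dv\omega}$ to $\Delta_\omega$.

Let $H$ be a nonzero rational function of several points of $\CC$. Expand it in powers of $t$ in the last variable and keep the first nonzero coefficient. Repeat this until only the first variable is left, and scale the result to be monic. We call this function $\lead(H)$. The operation $\lead$ is multiplicative.

\begin{lem}\label{det}
\begin{itemize}
\item[(i)] If $\bP$ consists of $k\ge g$ distinct points outside $\supp(E)\cup\{\infty\}$, then $\Delta_E(\bP)=0$ if and only if $L(E^{[k]}-\bP)\ne0$.
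\item[(ii)] If $\deg E=0$, then $E+\dv(\lead\Delta_E)$ is the reduced divisor of $\cl(E)$.
\end{itemize}
\end{lem}

\begin{proof}
In (i), $\Delta_E(\bP)$ is the determinant of the evaluation map $L(E^{[k]})\to K^k$. For (ii), expand along the last column. The first nonzero coefficient in $P_k$ is the cofactor of $\varphi^E_k(P_k)$, which is $\Delta_E(P_1,\dots,P_{k-1})$. Hence $\lead\Delta_E=\varphi^E_1$, and this function spans the first nonzero space $L(E+m\infty)$.
\end{proof}

Put $n=2g+2$ and consider
$$\pi:\CC^n\to J,\qquad \bZ\mapsto\cl(\bZ-n\infty).$$
This is the quotient map to $\Sym^n\CC$ followed by a projective bundle. So $\pi$ is smooth at every tuple of distinct points. Divisors of degree at least $2g+1$ are very ample. By Bertini's theorem, each fiber of $\pi$ therefore contains a tuple of distinct points that avoid any given finite set.

Now fix $N\ge2$ and a degree zero divisor $B$, and put
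$$\b=\cl(B),\qquad M_{1/N,\b}=\{\a\in J(K)\mid N\a=\b\}.$$
Let $\Sigma=\{\infty\}\cup\supp(B)\cup\supp(\dv\omega)$, and let $\UU\subset\CC^n$ be the open set of tuples of distinct points outside $\Sigma$. We regard $J[N]$ as a finite group scheme, with coordinate ring $R$. Since $\pi:\UU\to J$ is smooth and surjective, we can choose a morphism
$$J[N]\to\UU,\qquad T\mapsto D_T=(Z_1(T),\dots,Z_n(T)),\qquad \pi(D_T)=T.$$
Expressions in $T$ are understood to have coefficients in $R$, and expressions in two points $S,T$ of $J[N]$ to have coefficients in $R\otimes R$. If $\fchar(K)\nmid N$, they are simply families indexed by the points of $J[N]$.

Let $f_T$ and $u_{S,T}$ be the monic functions with
$$\dv f_T=N(D_T-n\infty),\qquad \dv u_{S,T}=D_S+D_T-D_{S+T}-n\infty.$$
Over an Artin ring, a function with a given relative divisor $E$ means a generator of $\OO(-E)$. It exists when $\cl(E)=0$, and it is unique if required to be monic. By uniqueness,
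\begin{equation}\label{ff}
f_Sf_T=f_{S+T}\,u_{S,T}^N.
\end{equation}
Choose a local equation $\tau_j$ of $Z_j(T)$ such that $d\tau_j=\omega$ at $Z_j(T)$, and put
$$\ell_T=\prod_{j=1}^n\left(f_T/\tau_j^N\right)(Z_j(T))\in R^*.$$
Finally, let $\RR_{1/N,B}$ be the set of invertible functions $\rr:T\mapsto\rr_T$ on $J[N]$ such that
\begin{equation}\label{cocycle}
\rr_S\,\rr_T=u_{S,T}(B)\,\rr_{S+T}.
\end{equation}

\begin{lem}\label{radicals}
\begin{itemize}
\item[(i)] Let $\a\in M_{1/N,\b}$. Choose a divisor $A$ in the class $\a$ that avoids all the $D_T$, and let $h$ be the monic function with divisor $NA-B$. Then
\begin{equation}\label{ra}
\rr_T=f_T(A)/h(D_T)
\end{equation}
defines an element of $\RR_{1/N,B}$.
\item[(ii)] The finite sets $\RR_{1/N,B}$ and $M_{1/N,\b}$ have the same cardinality.
\item[(iii)] Suppose that $\fchar(K)\nmid N$, and let $T_1,\dots,T_{2g}$ be a basis of $J[N]$. Then $\rr_T^N=f_T(B)$ for all $\rr\in\RR_{1/N,B}$. The map $\rr\mapsto(\rr_{T_i})$ identifies $\RR_{1/N,B}$ with the set of all choices of $N$th roots of $f_{T_1}(B),\dots,f_{T_{2g}}(B)$.
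\end{itemize}
\end{lem}

\begin{proof}
We claim that
$$u_{S,T}(NA-B)=h(D_S)h(D_T)/h(D_{S+T}).$$
Consider all triples $\bZ,\bZ',\bZ''\in\UU$ that avoid $\supp(A)$ and satisfy $\pi(\bZ)+\pi(\bZ')=\pi(\bZ'')$. They form a smooth $K$-scheme. Over it there is a unique monic $u$ with divisor $\bZ+\bZ'-\bZ''-n\infty$, because the corresponding line bundle comes from the base and is trivialized along $\infty$ by $t^{-n}$. The regular functions $u(NA-B)$ and $h(\bZ)h(\bZ')/h(\bZ'')$ agree at all $K$-points, by \eqref{weil} and the evenness of $n$. So they are equal, and the claim follows by pullback. Together with \eqref{ff} it gives (i).

By (i) and \eqref{cocycle}, $\RR_{1/N,B}$ is a torsor under the group of characters $J[N]\to\Gm$. Since $J$ is self-dual, this group is isomorphic to $J[N](K)$ \cite[\S15]{Mumford}. This proves (ii).

In case (iii), \eqref{weil} gives $h(D_T)^N=f_T(NA-B)$. So $\rr_T^N=f_T(B)$ holds for the element \eqref{ra}, and hence for its products with characters. By \eqref{cocycle}, the $\rr_{T_i}$ determine $\rr$. Both sets in (iii) have $N^{2g}$ elements.
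\end{proof}

\section{The Poincar\'e bundle}\label{poincare}

A finite commutative group scheme $G$ over $K$ carries a nonzero linear form $\int_G:\OO(G)\to K$ that is invariant under translation by points of $G$ with values in any $K$-algebra. It is unique up to a scalar \cite{LS}. If $G$ is \'etale, we take $\int_G\psi=\sum_{T\in G(K)}\psi(T)$.

Let $X$ be an abelian variety of dimension $g$ with dual $\hat X$. Let $\PP=\PP_X$ be the Poincar\'e bundle on $X\times\hat X$, rigidified along $0\times\hat X$ and $X\times0$. Let $\beta:X\to\hat X$ be an isogeny with kernel $G$. For $\a\in X(K)$ put
$$j_\a:X\to X\times\hat X,\quad x\mapsto(x-\a,\beta x),\qquad\LL_\a=j_\a^*\PP.$$
The first rigidification trivializes $\LL_\a$ at $\a$, and the second trivializes it along $G$. Thus a section $s$ of $\LL_\a$ has a value $s(\a)\in K$ and a restriction $s|_G\in\OO(G)$.

\begin{lem}[Key Lemma]\label{key}
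There is a constant $c\in K^*$ such that
$$s(\a)=c\int_G s|_G\qquad\text{for all }\a\in X(K),\ s\in H^0(X,\LL_\a).$$
\end{lem}

\begin{proof}
Fix an isomorphism $\tr:H^g(X,\OO_X)\to K$. Translations act on this line through a homomorphism $X\to\Gm$, hence trivially, over any $K$-algebra. The canonical bundle of $X$ is trivial. So for a finite subscheme $Z\subset X$, Serre duality identifies $\Ext^g(\OO_Z,\OO_X)$ with the dual of $\OO(Z)$, by $\eta\mapsto(\psi\mapsto\tr(\eta\circ\psi))$.

Let $\xi$ generate the line $\Ext^g_X(\OO_0,\OO_X)$, and let $\hat\xi$ generate the analogous line for $\hat X$. We view them as morphisms in the derived category. Pull $\xi$ back to $X\times\hat X$ and tensor it with $\PP^{-1}$. Composing with the rigidification, we obtain
$$\gamma:\ \OO\to\PP^{-1}|_{0\times\hat X}\to\PP^{-1}[g].$$
In the same way $\hat\xi$ gives
$$\hat\gamma:\ \OO\to\PP^{-1}|_{X\times0}\to\PP^{-1}[g].$$
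Both classes lie in $H^g(X\times\hat X,\PP^{-1})$. This space is one-dimensional, by \cite[\S13]{Mumford} and the isomorphism $\PP^{-1}\cong(-1\times1)^*\PP$. The restriction of $\gamma$ to $X\times0$ is a nonzero multiple of the nonzero class $\xi\circ1$. So $\gamma\ne0$, and likewise $\hat\gamma\ne0$. Therefore $\gamma=c'\hat\gamma$ with $c'\in K^*$.

Pull this equality back along $j_\a$ and multiply it by $s:\LL_\a^{-1}\to\OO_X$. The two components of $j_\a$ are a translation and the flat map $\beta$, and the preimages of $0$ under them are $\a$ and $G$. We obtain
$$s(\a)\,\tr(\xi\circ1)=c'\,\tr\left(\beta^*\hat\xi\circ s|_G\right).$$
The class $\beta^*\hat\xi\in\Ext^g(\OO_G,\OO_X)$ is nonzero, because $\beta$ is faithfully flat. It is invariant under translation by points of $G$ with values in any $K$-algebra, since these translations preserve $\beta$. Hence $\psi\mapsto\tr(\beta^*\hat\xi\circ\psi)$ is a nonzero multiple of $\int_G$.
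\end{proof}

For $X=J$ we identify $\hat J$ with $J$ by restricting line bundles to $\CC\subset J$ \cite[\S6]{Milne}. The Poincar\'e bundle then has a standard description by norms (cf. \cite[\S1.3]{Deligne}). Let $S$ be a $K$-scheme, and let $\FF$ be a line bundle of relative degree zero on $\CC\times S$, with class $[\FF]\in J(S)$. Let $z=\sum_{i=1}^dm_iY_i$, where $Y_i\in\CC(S)$ and $\sum m_i=0$. Put
$$\FF[z]=\bigotimes_i(Y_i^*\FF)^{\otimes m_i}.$$

\begin{lem}\label{norm}
There are isomorphisms $(\cl(z),[\FF])^*\PP\cong\FF[z]$ that are compatible with base change, with isomorphisms of $\FF$, and with permutations of the pairs $(Y_i,m_i)$. For $\FF=\OO$ they take the rigidification along $J\times0$ to $1$.
\end{lem}

\begin{proof}
Since $\sum m_i=0$, twisting $\FF$ by a bundle from $S$ does not change $\FF[z]$, and automorphisms of $\FF$ act trivially on it. So it suffices to treat the universal case, where $S=\CC^d\times J$ and $\FF$ comes from $\PP|_{\CC\times J}$. The two bundles are isomorphic on each $\CC^d\times\{y\}$, because $\PP|_{J\times\{y\}}$ lies in $\Pic^0(J)$. Both are trivialized on $\CC^d\times\{0\}$. The seesaw principle gives a unique isomorphism matching these trivializations. Its uniqueness gives the compatibility with permutations.
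\end{proof}

\section{Division by $N$}\label{division}

We keep the notation of Section \ref{divisors}. Put $k=g+2$, and let
$$\bZ=(Z_1,\dots,Z_n),\qquad\bP=(P_1,\dots,P_k),\qquad\bQ=(Q_1,\dots,Q_g)$$
be tuples of variable points of $\CC$. Consider the function
$$\Phi(\bZ;\bP,\bQ)=\Delta_0(\bZ,\bP)^{N-1}\,\Delta_B(\bZ,\bP)\,\Delta_\omega(\bZ,\bQ)^N.$$
It is a product of $2N$ alternating functions of $\bZ$, so it is symmetric in $\bZ$. As a function of $Z_j$ it lies in
\begin{equation}\label{poles}
L\Big(N\dv\omega+B+N(2n+k+g)\infty-N\bP-N\bQ-2N\sum_{i\ne j}Z_i\Big).
\end{equation}
For $\rr\in\RR_{1/N,B}$ we define a rational function on $\CC^{k+g}$ by
\begin{equation}\label{H}
H_\rr(\bP,\bQ)=\int_{J[N]}\rr_T\,\frac{\Phi(D_T;\bP,\bQ)}{\ell_T\,f_T(\bP)\,f_T(\bQ)}.
\end{equation}

\begin{lem}\label{factor}
Let $\a$, $A$, $h$ and $\rr$ be as in Lemma \ref{radicals}(i). There is a nonzero rational function $\kappa$ on $\CC^g$ such that
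$$H_\rr(\bP,\bQ)=\kappa(\bQ)\,h(\bP)\,\Delta_A(\bP)^N.$$
\end{lem}

\begin{proof}
Let $\Sigma'$ be the union of $\Sigma$, $\supp(A)$ and the supports of all the $D_T$. Fix $\bQ$ and $\bP'=(P_2,\dots,P_k)$, together consisting of distinct points outside $\Sigma'$, with the following properties.
\begin{itemize}
\item[(a)] $L(\bQ-\infty-A)=L(\bQ-\infty-A+B)=0$.
\item[(b)] Exactly one member of the linear system $|A^{[k]}|$ contains $\bP'$. This member $\bP'+D'$ consists of distinct points outside $\Sigma'\cup\bQ$.
\end{itemize}
Property (a) holds for general $\bQ$, since a general class of degree $g-1$ is not effective. Property (b) then holds for general $\bP'$. Indeed, $|A^{[k]}|$ has degree $2g+1$ and dimension $k-1$, so $k-1$ general points lie on a unique member. That member is general, and Bertini's theorem applies. Note that $\deg D'=g$.

Let $W=\CC\setminus(\Sigma'\cup\bP'\cup\bQ)$. For $P\in W$ put $\bP=(P,\bP')$ and
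$$H(P)=H_\rr(\bP,\bQ),\qquad E_P=A+(n+k+g)\infty-\bP-\bQ,\qquad\a_P=\cl(E_P-n\infty).$$

{\sl Step 1. Construction of a section.} Let $\LL$ be the pullback of $\PP$ under
$$J\times W\to J\times J,\qquad(x,P)\mapsto(x-\a_P,-Nx).$$
By Lemma \ref{norm}, the pullback of $\LL$ to $\CC^n\times W$ is $\FF[z]$, where
$$\FF=\OO(-N(\bZ-n\infty)),\qquad z=\bZ-E_P.$$
We give a rational section of each factor of $\FF[z]$. The conormal bundle of the graph of $Z_j$ is $Z_j^*\Omega^1_\CC$. Hence $Z_j^*\FF$ has the rational section $\omega(Z_j)^N$, with divisor
$$Z_j^*(N\dv\omega+Nn\infty)-N\sum_{i\ne j}\{Z_i=Z_j\}.$$
For a point $Y$ of $E_P$, the bundle $Y^*\FF$ has the rational section $1$ if $Y\ne\infty$, and $t^{-Nn}$ if $Y=\infty$. In both cases its divisor is $-N\sum_j\{Z_j=Y\}$. The resulting rational section $e$ of $\FF[z]$ is invariant under permutations of $\bZ$, and
\begin{equation}\label{dive}
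\dv e=\sum_jZ_j^*\left(N\dv\omega+Nn\infty+NE_P\right)-2N\sum_{i<j}\{Z_i=Z_j\}.
\end{equation}
Compare this with \eqref{poles}, using $\dv h=NA-B$. We see that
$$\frac{\Phi(\bZ;\bP,\bQ)}{h(\bZ)}\,e$$
is a regular section on $\CC^n\times W$. Being symmetric, it descends to $\Sym^n\CC\times W$. This is a projective bundle over $J\times W$, so the section descends further to some $s\in H^0(J\times W,\LL)$.

{\sl Step 2. Application of the Key Lemma.} We compute $s$ along $J[N]\times\{P\}$ by means of the lifting $T\mapsto D_T$. There $\FF$ is trivialized by $f_T$. By Lemma \ref{norm}, the rigidification of $\PP$ along $J\times0$ corresponds to the induced generator of $\FF[z]$, which is $\ell_T\,f_T(E_P)^{-1}e$. Therefore
$$s(T,P)=\frac{\Phi(D_T;\bP,\bQ)\,f_T(E_P)}{h(D_T)\,\ell_T}
=\rr_T\,\frac{\Phi(D_T;\bP,\bQ)}{\ell_T\,f_T(\bP)\,f_T(\bQ)}.$$
Lemma \ref{key} with $\beta=-N$ now gives
\begin{equation}\label{value}
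c\,H(P)=s(\a_P,P)\qquad\text{for all }P\in W.
\end{equation}

{\sl Step 3. The zeros of $H$.} Let $P_0\in W$ and $\bP_0=(P_0,\bP')$. Choose a tuple $\bZ_0$ of distinct points outside $\Sigma'\cup\bP_0\cup\bQ$ that is linearly equivalent to $E_{P_0}$. Since $\pi$ is smooth at $\bZ_0$, the map $P\mapsto\a_P$ lifts, over the completed local ring at $P_0$, to a map $P\mapsto\bZ(P)$ with $\bZ(P_0)=\bZ_0$. Along this formal arc $h(\bZ)$ is a unit, and both $e$ and the rigidification along $0\times J$ generate $\FF[z]$. So by \eqref{value}, $H(P)$ is a unit times $\Phi(\bZ(P);\bP,\bQ)$.

By Lemma \ref{det}(i), the determinants $\Delta_0(\bZ_0,\bP_0)$, $\Delta_B(\bZ_0,\bP_0)$ and $\Delta_\omega(\bZ_0,\bQ)$ vanish exactly when the classes of
$$\bQ-\infty-A,\qquad\bQ-\infty-A+B,\qquad\dv\omega-(A^{[k]}-\bP_0),$$
respectively, are effective. The first two are not effective, by (a). The divisor $A^{[k]}-\bP_0$ has degree $g-1$, so by Riemann--Roch the third class is effective if and only if $L(A^{[k]}-\bP_0)\ne0$. By (b), this means that $P_0$ is a point of $D'$. Thus $H$ is not identically zero. Since $\Delta_\omega$ occurs in $\Phi$ to the $N$th power, $H$ vanishes to order at least $N$ at each of the $g$ points of $D'$.

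{\sl Step 4. Comparison of degrees.} As functions of $P$, both $\Delta_0(D_T,P,\bP')$ and $\Delta_B(D_T,P,\bP')$ vanish along $D_T+\bP'$, which is a sum of disjoint sections over $R$. After division by $f_T(P)$ we find that the integrand of \eqref{H} lies in
$$R\otimes L\left(B+N(k+g-1)\infty-N\bP'\right).$$
So $H$ lies in this Riemann--Roch space. The divisor defining it has degree $Ng$, and Step 3 accounts for $Ng$ zeros. Hence
\begin{equation}\label{divH}
\dv H=N\left(\bP'+D'-(k+g-1)\infty\right)-B.
\end{equation}
By (b), this is also the divisor of $P\mapsto h(P)\Delta_A(P,\bP')^N$.

The admissible pairs $(\bP',\bQ)$ are dense. It follows that $H_\rr/(h(\bP)\Delta_A(\bP)^N)$ is a nonzero rational function that does not depend on $P_1$. A transposition of the $P_i$ multiplies its numerator and its denominator by $(-1)^N$. So this function is symmetric in $\bP$, and therefore depends only on $\bQ$.
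\end{proof}

We arrive at our main result.

\begin{thm}\label{main}
Let $\CC$ be any smooth irreducible projective curve of genus $g\ge1$ over an algebraically closed field $K$. Let $N\ge2$ be any integer and $\b=\cl(B)$ any point of $J(K)$. For every $\rr\in\RR_{1/N,B}$ the function $H_\rr$ given by \eqref{H} is nonzero, and
$$\dv(\lead H_\rr)=N(D_\rr-m_\rr\infty)-B,$$
where $D_\rr-m_\rr\infty$ is a reduced divisor. The map
$$\RR_{1/N,B}\to M_{1/N,\b},\qquad\rr\mapsto\a_\rr=\cl(D_\rr-m_\rr\infty)$$
is a bijection, whose inverse is given by \eqref{ra}.

If $\fchar(K)\nmid N$, then the integral in \eqref{H} is the sum over the points of $J[N]$, and $\rr$ amounts to an arbitrary choice of the $2g$ radicals $\sqrt[N]{f_{T_i}(B)}$.
\end{thm}

\begin{proof}
Let $\a\in M_{1/N,\b}$, and define $A$, $h$ and $\rr$ as in Lemma \ref{radicals}(i). By Lemma \ref{factor}, $H_\rr\ne0$ and $\lead H_\rr=h\cdot(\lead\Delta_A)^N$. Hence
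$$\dv(\lead H_\rr)+B=N\left(A+\dv(\lead\Delta_A)\right).$$
By Lemma \ref{det}(ii), this is $N$ times the reduced divisor of $\a$. In particular, different points $\a$ give different elements $\rr$. By Lemma \ref{radicals}(ii), every element of $\RR_{1/N,B}$ arises in this way, and $\rr$ does not depend on the choice of $A$. The last assertion follows from Lemma \ref{radicals}(iii).
\end{proof}

\begin{rem}
If any divisor in the class $\a_\rr$ will do, no expansions at $\infty$ are needed. One substitutes general points for $P_2,\dots,P_k$ and $\bQ$ and uses \eqref{divH}.

For $\fchar(K)\nmid N$ the sum \eqref{H} has $N^{2g}$ terms, one for each solution. Since the elements of $\RR_{1/N,B}$ differ by characters, all the $H_\rr$ come from a single discrete Fourier transform on $J[N]$. Unlike for Zarhin's formulas, we do not know how to evaluate one $H_\rr$ in a number of operations polynomial in $g$.
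\end{rem}

\begin{ex}
Let $\CC$ be the curve $y^2=\prod_{i=1}^{2g+1}(x-\alpha_i)$ with $\fchar(K)\ne2$, and choose $t$ so that $x$ is monic. Let $N=2$ and $B=P-\infty$, where $P=(a,b)$ and $b\ne0$. For $T=(\alpha_i,0)$ we have $f_T=(x-\alpha_i)\psi_i^2$ with a monic function $\psi_i$. So $\rr_T=\psi_i(P)\sqrt{a-\alpha_i}$, and our radicals are those of \cite{Z1} up to the factors $\psi_i(P)$.
\end{ex}

\begin{ex}
Let $\CC$ be an elliptic curve in Weierstrass form, with invariant differential $\omega$. Suppose that $\fchar(K)\nmid N$ and that $N\a=P$, where $N(N-1)P\ne0$. Here the computation in Steps 1 and 2 can be made with $n=1$, with $D_T=T$ for $T\ne0$, and with the point $\a$ in place of $E_P$. We have $\dv h=N\a-P-(N-1)\infty$, and $\rr_T=f_T(\a)/h(T)$ is an $N$th root of $f_T(P)$.

By \eqref{dive}, $\dv(e/h)=P+(2N-1)\infty$. So $e/h$ and $xe/h$ are regular sections that vanish at $T=0$, and the first does not vanish at $\a$. The Key Lemma gives
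$$x(\a)=\frac{\sum_{T\ne0}\rr_T\,\ell_T^{-1}\,x(T)}{\sum_{T\ne0}\rr_T\,\ell_T^{-1}}.$$
For $N=2$ and $y^2=f(x)=\prod_{i=1}^3(x-\alpha_i)$, take $\omega=dx/2y$ and $f_T=x-\alpha_i$. Then $\ell_T=f'(\alpha_i)$ and $\alpha_i=x(P)-\rr_i^2$. The quotient simplifies to $x(P)+\rr_1\rr_2+\rr_1\rr_3+\rr_2\rr_3$, in agreement with \cite[Th. 3.2]{Z1}.
\end{ex}

\section{Division by $p$ in characteristic $p$}\label{charp}

Suppose that $\fchar(K)=p>0$. Theorem \ref{main} covers the case $p\mid N$, but $\rr$ is then a function on a nonreduced scheme. We now give formulas for $N=p$ whose parameters are Artin--Schreier roots in $K$. Applied repeatedly, and combined with Theorem \ref{main} for the prime-to-$p$ part of $N$, they solve $N\a=\b$ using only radicals and Artin--Schreier roots.

We need the following facts about the Cartier operator $\Car$ on rational differentials \cite[\S\S10--11]{SerreP}. It is additive, kills exact differentials, and satisfies $\Car(\varphi^p\eta)=\varphi\,\Car\eta$. Its fixed points are the differentials $d\psi/\psi$. The space of regular differentials is the direct sum of a subspace on which $\Car$ is nilpotent and a subspace with a basis $\omega_1,\dots,\omega_\sigma$ fixed by $\Car$. The group $J[p](K)$ has order $p^\sigma$.

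Choose a differential $\eta$ with at most simple poles whose residue at each point is the multiplicity of that point in $B$, taken modulo $p$. Locally $\eta$ is a logarithmic differential plus a regular one, so $\Car\eta-\eta$ is regular. Write
$$\Car\eta-\eta=\sum_{i=1}^\sigma c_i\omega_i+\nu$$
with $\nu$ in the nilpotent part. Let $x$ be a separating function on $\CC$, and let $\partial=d/dx$. The next statement is an explicit form of the classical descent of Cartier and Serre.

\begin{thm}\label{byp}
For $\rho\in K^\sigma$ with $\rho_i^p-\rho_i=c_i^p$ for all $i$, define $w_\rho$ by
$$w_\rho\,dx=\eta+\sum_i\rho_i\omega_i+\sum_{m\ge0}\Car^m\nu.$$
At least one of the functions $(\partial+w_\rho)^{p-1}(x^j)$, $0\le j<p$, is nonzero. If $h$ is such a function, then $\dv h=pA-B$ for a divisor $A$. The map $\rho\mapsto\cl(A)$ is a well-defined bijection onto $M_{1/p,\b}$.
\end{thm}

\begin{proof}
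The equations for $\rho$ say that $\Car$ fixes $w_\rho\,dx$. So $w_\rho\,dx=d\psi/\psi$ for some $\psi$, and a comparison of residues gives $\dv\psi\equiv B\pmod p$. We have
$$(\partial+w_\rho)^{p-1}(x^j)=\psi^{-1}\partial^{p-1}(\psi x^j).$$
The operator $\partial^{p-1}$ is a nonzero $K(\CC)^p$-linear map $K(\CC)\to K(\CC)^p$, and the $\psi x^j$ form a basis of $K(\CC)$ over $K(\CC)^p$. Hence $h$ exists, and $h\psi$ is a $p$th power. So $\dv h+B$ is divisible by $p$, and $\cl(A)$ depends only on $\rho$. Conversely, $\cl(A)$ determines $h$ up to a $p$th power, hence determines $w_\rho\,dx=-dh/h$ and $\rho$. Both sets have $p^\sigma$ elements.
\end{proof}

Now let $p=2$, and let $\CC$ be the hyperelliptic curve with smooth affine part
$$y^2+q(x)y=f(x),$$
where $f$ is monic of degree $2g+1$, $q\ne0$ and $\deg q\le g$. Let $\infty$ be its point at infinity and let $P=(a,b)\in\CC(K)$, so that $\iota P=(a,b+q(a))$. Let $\Xi$ be the set of roots of $(x-a)q(x)$. Consider the partial fraction decomposition
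$$\frac{f(x)}{(x-a)q(x)^2}=\sum_{m\ge1}c_{\infty,m}x^{m-1}+\sum_{\alpha\in\Xi}\sum_{m\ge0}\frac{c_{\alpha,m}}{(x-\alpha)^{m+1}},$$
and form the finite sums
$$d_{\alpha,m}=\sum_{i\ge1}\left(c_{\alpha,2^im}\right)^{1/2^i}\qquad(\alpha\in\Xi\cup\{\infty\},\ m\ge1).$$

\begin{thm}\label{two}
The halves of $P$ in $J(K)$ correspond bijectively to the collections $(\rho_\alpha)_{\alpha\in\Xi}$ such that $\rho_\alpha^2+\rho_\alpha=c_{\alpha,0}$, where $\rho_a=1+b/q(a)$ is required if $q(a)\ne0$. Namely,
$$v=(x-a)q(x)\left[\sum_{\alpha\in\Xi}\frac{\rho_\alpha}{x-\alpha}+\sum_{m\ge1}\Big(d_{\infty,m}x^{m-1}+\sum_{\alpha\in\Xi}\frac{d_{\alpha,m}}{(x-\alpha)^{m+1}}\Big)\right]$$
is a polynomial of degree at most $g$. If $v_g$ is its coefficient at $x^g$, then the corresponding half has Mumford representation
$$U=\sqrt{f'+(qv)'},\qquad V=v-v_gU.$$
\end{thm}

\begin{proof}
We use the Cartier operator of the $x$-line. Every polynomial can be written uniquely as $F=F_0^2+(x-a)F_1^2$, and then $\Car(F\,dx/(x-a))=F_0\,dx/(x-a)$. Put
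$$\langle F\rangle=\frac{F\,dx}{(x-a)q},\qquad\theta=\frac{f\,dx}{(x-a)q^2},\qquad\theta^*=\theta-\sum_{\alpha\in\Xi}c_{\alpha,0}\frac{dx}{x-\alpha}.$$
We have $\Car\langle F\rangle=\langle(qF)_0\rangle$ and $\Car\theta=\langle f_0\rangle$. So the space $\Lambda=\{\langle F\rangle\mid\deg F\le g\}$ is stable under $\Car$ and contains $\Car\theta$. It also contains $dx/(x-\alpha)$ for each $\alpha\in\Xi$.

For $z=x$ or $z=x-\alpha$, the differential $\Car(cz^m\,dz/z)$ equals $\sqrt c\,z^{m/2}dz/z$ if $m$ is even and $0$ if $m$ is odd. So the definition of $v$ says that
$$\langle v\rangle=\sum_{\alpha\in\Xi}\rho_\alpha\frac{dx}{x-\alpha}+\sum_{i\ge1}\Car^i\theta^*.$$
This lies in $\Lambda$, so $v$ is a polynomial of degree at most $g$. Moreover,
\begin{equation}\label{AS}
\langle v\rangle+\Car\langle v\rangle=\Car\theta.
\end{equation}
Equation \eqref{AS} is equivalent to $(v^2+qv+f)_0=0$, that is, to
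\begin{equation}\label{normeq}
v^2+qv+f=(x-a)U^2
\end{equation}
for some polynomial $U$, necessarily monic of degree $g$. Differentiation gives $U^2=f'+(qv)'$. Also $v(a)=b+q(a)$. This follows from the value of $\rho_a$ if $q(a)\ne0$, and from \eqref{normeq} otherwise.

The left side of \eqref{normeq} is the norm of $y+v$. This function is not divisible by any $x-c$ in the affine coordinate ring. So it vanishes at no pair of distinct conjugate points, and at most simply at a ramification point. Its order at $(c,v(c))$ is therefore the order of its norm at $c$. Consequently
$$\dv(y+v)=2D+\iota P-(2g+1)\infty,$$
where $D-g\infty$ is reduced with Mumford representation $(U,V)$. Its class is a half of $P$. The divisor $D$ determines $v$, and hence the residues $\rho_\alpha$ of $\langle v\rangle$.

Conversely, let $D-m\infty$ be the reduced divisor of a half of $P$. Then $2D+\iota P-(2m+1)\infty$ is the divisor of a function whose only pole is $\infty$, of odd order at most $2g+1$. So $m=g$, and the function is a multiple of $y+v$ for some polynomial $v$ of degree at most $g$. Taking norms gives \eqref{normeq}, and hence \eqref{AS}. Two solutions of \eqref{AS} in $\Lambda$ differ by a logarithmic differential, that is, by an $\mathbb F_2$-linear combination of the $dx/(x-\alpha)$ with $\alpha\in\Xi$. So $v$ has the stated form, and $v(a)=b+q(a)$ gives the condition on $\rho_a$.
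\end{proof}

\section{Abelian varieties and their isogenies}\label{abelian}

Let $\phi:X\to Y$ be any isogeny of abelian varieties over $K$, separable or not. Let $\Gamma\subset\hat Y$ be the kernel of the dual isogeny $\hat\phi$, and let $\b\in Y(K)$. The bundle $\PP_\b=\PP_Y|_{\b\times\hat Y}$, with its zero section removed, is a commutative group extension of $\hat Y$ by $\Gm$ \cite[Ch. VII]{SerreAG}. Let $\RR_{\phi,\b}$ be the set of its homomorphic sections over $\Gamma$. If $\Gamma$ is \'etale and is a direct sum of cyclic groups of orders $n_i$, then such a section is obtained by extracting one $n_i$th root for each $i$.

Choose an isogeny $\mu:X\to\hat Y$ such that the pullback $\LL$ of $\PP_Y$ under
$$x\mapsto(\phi x-\b,\ \mu x)$$
is very ample. If $\lambda$ is the polarization attached to an ample bundle $\mathcal M$ on $Y$, then $\mu=2\lambda\phi$ always works, since $\LL$ is then algebraically equivalent to $\phi^*\mathcal M^{4}$ \cite[\S17]{Mumford}. Put
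$$\beta=\hat\phi\mu,\qquad G=\ker\beta=\mu^{-1}(\Gamma).$$
For multiplication by $N\ge2$ on a principally polarized $(X,\lambda)$ one may take $\mu=\lambda$. Then $\LL$ is algebraically equivalent to $\mathcal M^{2N}$ and $G=X[N]$.

The biadditivity of $\PP_Y$ and the isomorphism $(\phi\times1)^*\PP_Y\cong(1\times\hat\phi)^*\PP_X$ give
\begin{equation}\label{pair}
\LL\otimes\mu^*\PP_\b\cong(1,\beta)^*\PP_X.
\end{equation}
The right side is trivialized along $G$. So if $s\in H^0(X,\LL)$ and $\rr\in\RR_{\phi,\b}$, then $s\cdot\mu^*\rr$ is a function on $G$.

\begin{thm}\label{isog}
Embed $X$ in $\mathbb P^d$ by a basis $s_0,\dots,s_d$ of $H^0(X,\LL)$. Then
$$\rr\mapsto\left(\int_Gs_0\cdot\mu^*\rr\ :\ \dots\ :\ \int_Gs_d\cdot\mu^*\rr\right)$$
is a well-defined bijection from $\RR_{\phi,\b}$ onto $\{\a\in X(K)\mid\phi(\a)=\b\}$.
\end{thm}

\begin{proof}
Let $\phi(\a)=\b$. The extension $\PP_\b$ is the pullback under $\hat\phi$ of $\PP_X|_{\a\times\hat X}$. The identity element of the latter therefore gives an element $\rr_\a\in\RR_{\phi,\b}$. Also $\LL\cong\LL_\a$, in the notation of Lemma \ref{key}.

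Two isomorphisms between given line bundles on $X$ differ by a constant. So, up to a constant, \eqref{pair} is the biadditivity isomorphism
$$\PP_X(x-\a,\beta x)\otimes\PP_X(\a,\beta x)\cong\PP_X(x,\beta x),$$
which respects the rigidifications where $\beta x=0$. Hence $s\cdot\mu^*\rr_\a$ is the function $s|_G$ of Lemma \ref{key}, up to a nonzero constant independent of $s$. By that lemma, the integrals $\int_Gs_i\cdot\mu^*\rr_\a$ are homogeneous coordinates of $\a$.

In particular, $\a\mapsto\rr_\a$ is injective. The set $\RR_{\phi,\b}$ is a torsor under the group of characters of $\Gamma$, which is isomorphic to $(\ker\phi)(K)$ \cite[\S15]{Mumford}. So $\a\mapsto\rr_\a$ is bijective, and the stated map is its inverse.
\end{proof}

\end{document}
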